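\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\newcommand\bF{{\mathbb F}}
\newcommand\bG{{\mathbb G}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cR{{\mathcal R}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Tr{\operatorname{Tr}}

\title[Counting points by Euclidean division]
{Counting points of homogeneous varieties by Euclidean division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a variety over $\bF_q$ with a transitive action of a linear
algebraic group. Brion and Peyre showed that, on each residue class of
$n$ modulo a suitable integer, $|X(\bF_{q^n})|$ is given by a polynomial
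in $q^n$ with integer coefficients, whose expansion in powers of $q^n-1$
has non-negative coefficients. We give a short proof based on Lang's
theorem, the Bruhat decomposition and division with remainder. It needs
no cohomology, no invariant theory, and no reduction to reductive groups
or tori.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}
\label{sec:introduction}

Let $X$ be a variety over a finite field $k=\bF_q$. It is called
\emph{homogeneous} under an algebraic $k$-group $G$ if $G$ acts on $X$
and $G(\bar k)$ is transitive on $X(\bar k)$. When $G$ is linear, the
numbers $|X(\bF_{q^n})|$ have a very restricted form. The main result
of Brion and Peyre \cite{BP10} consists of the following two statements
(Theorems 1.2 and 1.4 there).

\begin{theorem}\label{thm:int}
If $X$ is homogeneous under a linear algebraic group, then one can find
$N\geq 1$ and $P_0,\ldots,P_{N-1}\in\bZ[t]$ with
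\begin{equation}\label{eqn:per}
|X(\bF_{q^n})|=P_r(q^n)\quad\text{for all }n\geq 1
\text{ such that }n\equiv r \pmod N .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:pos}
For any $N$ and $P_0,\ldots,P_{N-1}$ as in Theorem \ref{thm:int}, no
coefficient of $P_r(t+1)$ is negative.
\end{theorem}

The delicate point is that the coefficients are integers when the
stabilizer $H$ of a point is disconnected. Lang's theorem expresses
$P_r$ as an average over $H/H^0$, and the denominator has to be removed.
Integrality of the values $P_r(q^n)$ does not suffice, as $(t^2+t)/2$
shows.

Two proofs of Theorem \ref{thm:int} are given in \cite{BP10}. The first
follows Frobenius eigenvalues on $\ell$-adic cohomology through a chain
of fibrations. The second reduces to the case where $G$ is reductive and
$H^0$ is a torus, using a theorem of Borel and Tits and Steinberg's count
of maximal tori. It then applies Molien's formula, Chevalley's theorem on
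reflection groups, and a minimal free resolution of one ring of
invariants over another. Denominators in a counting polynomial can also
be removed by Grothendieck's trace formula, as in
\cite[Prop.~6.1]{Re06}.

The proof in Section \ref{sec:int} uses none of these tools. By the
Bruhat decomposition, the orders of the twisted forms of $H^0$ are values
of one \emph{monic} polynomial whose coefficients are virtual characters
of a finite group. Division by a monic polynomial is possible over any
commutative ring, so we may divide the order polynomial of $G$ by it
without leaving the character ring. Averaging a character of a lattice
over a coset gives an integer, and Theorem \ref{thm:int} follows.
Theorem \ref{thm:pos} is deduced in Section \ref{sec:pos} from Lagrange's
theorem in $\GL_m(\bF_{q^n})$, which replaces Steinberg's product formula
for the orders of finite reductive groups.

Several ingredients are borrowed. The averaging formula
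(\ref{eqn:ave}), for $H^0$ a torus, and the use of the projector onto
invariants are in \cite[\S 5]{BP10}. So is the idea of obtaining
positivity from the roots of the averaged polynomials. It is a standard
practice to view twisted point counts as characters (see \cite{KL02}),
and to treat orders of finite reductive groups as polynomials and study
their divisors (see \cite{BM92}). Our contribution is the division in the
character ring, which handles arbitrary $G$ and $H$ at once.

Sections \ref{sec:int} and \ref{sec:pos} contain the whole proof of the
main result. As a complement, we recover in Section \ref{sec:fact} the
factorization of \cite[Thm.~1.3]{BP10}, which goes back to \cite{BP02}
over the complex numbers:

\begin{theorem}\label{thm:fact}
In Theorem \ref{thm:int}, the polynomial $P_0$ is the product of a power
of $t-1$ and a polynomial with non-negative integer coefficients.
\end{theorem}

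For this complement we keep the commutative algebra of Brion and Peyre,
and the only gain is that their reduction steps are not needed. Their
structure theorem for non-linear groups \cite[Thm.~1.1]{BP10} is not
reproved here, but see Remark \ref{rem:end}(iii).

\medskip

\noindent
{\bf Notation and conventions.} Varieties are geometrically integral and
algebraic groups are smooth. Both are identified with their sets of
$\bar k$-points. In particular, stabilizers carry their reduced
structure, and inseparability plays no role. We write $F$ for the
Frobenius endomorphism, so that $X(\bF_{q^n})$ is the fixed point set
$X^{F^n}$. A \emph{Borel pair} $(B,T)$ in a connected linear group
consists of a Borel subgroup and a maximal torus of it. We use the
conjugacy of Borel pairs, and the equalities $N_K(B)=B$ and
$N_B(T)=C_B(T)$ for such a pair in $K$ (see \cite[Ch.~6]{Sp98}).

Lang's theorem \cite{La56} says that if $G$ is connected with Frobenius
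endomorphism $\sigma$, then $g\mapsto g^{-1}\sigma(g)$ maps $G$ onto $G$.
It has three standard consequences: a homogeneous variety under $G$ has a
rational point; if $G$ is linear, it has a $\sigma$-stable Borel pair;
and $(G/K)^\sigma=G^\sigma/K^\sigma$ for every connected $\sigma$-stable
closed subgroup $K$.

\section{Proof of Theorem \ref{thm:int}}
\label{sec:int}

We first recall how the Bruhat decomposition counts the points of a
connected linear group $K$. Let $(B,T)$ be a Borel pair, let
$\Lambda:=\Hom(\bG_m,T)$, and let $W\subset\GL(\Lambda)$ be the Weyl
group, that is, the image of $N_K(T)$. Write $\ell(w):=\dim(BwB/B)$ for
the length of $w\in W$. For $a\in\GL(\Lambda)$, put
\begin{equation}\label{eqn:def}
f_K(a;t):=t^{\dim(B/T)}\,\det(t-a)
\sum_{w\in W,\; aw=wa}t^{\ell(w)}\ \in\bZ[t].
\end{equation}
Suppose that $K$, $B$ and $T$ are defined over $\bF_{q^n}$, with
Frobenius endomorphism $\sigma$. Then $\sigma$ acts on $\Lambda$, by
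composition, as $q^na$ for some $a\in\GL(\Lambda)$ of finite order, and
\begin{equation}\label{eqn:ord}
|K^\sigma|=f_K(a;q^n).
\end{equation}
Indeed, the three factors of (\ref{eqn:def}) count the rational points
of the unipotent radical of $B$, of $T$, and of $K/B$, the last one cell
by cell. For reductive $K$, see \cite[\S\S 2.9, 3.3]{Ca85} or
\cite[Thm.~1.6.5]{GM16}. The general case follows by Lang's theorem,
since the unipotent radical $R_u(K)$ has $q^{n\dim R_u(K)}$ rational
points. The polynomial $f_K(a;t)$ in (\ref{eqn:ord}) is monic, because
$W$ has a unique longest element, which is fixed by $\sigma$.

We also need a familiar fact about polynomials.

\begin{lemma}\label{lem:div}
Let $u,v\in\bZ[t]$ with $v$ monic. If $v(x)$ divides $u(x)$ for
infinitely many positive integers $x$, then $v$ divides $u$ in $\bZ[t]$.
\end{lemma}

\begin{proof}
Let $\rho\in\bZ[t]$ be the remainder of $u$ modulo $v$. For the integers
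$x$ in question, $v(x)$ divides $\rho(x)$, while $|\rho(x)|<v(x)$ once
$x$ is large. So $\rho$ has infinitely many zeros.
\end{proof}

Now let $X$ be homogeneous under a linear group $G$. The $G^0$-orbits in
$X$ are finite in number and of equal dimension, hence closed. As $X$ is
irreducible, there is only one, and we may assume that $G$ is connected.
Let $H$ be the stabilizer of a point of $X^F$. Then $X=G/H$ as sets with
an action of $F$. Put
$$
K:=H^0,\qquad \Gamma:=H/K,
$$
choose an $F$-stable Borel pair $(B,T)$ in $K$, and let $\Lambda$, $W$,
$f_K$ be as above. Then $F$ acts on $\Lambda$ as $q\varphi$, with
$\varphi$ of finite order.

\medskip

\noindent
\emph{Step 1: a finite group acting on $\Lambda$ and $W$.}
Let $M:=N_H(B)\cap N_H(T)$. Since the Borel pairs of $K$ are conjugate,
$M$ maps onto $\Gamma$. The kernel $M\cap K=N_B(T)$ centralizes $T$.
Hence conjugation by $M$ defines a homomorphism
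$$
\Gamma\longrightarrow\GL(\Lambda),\qquad \gamma\longmapsto\bar\gamma .
$$
Its image $\bar\Gamma$ is normalized by $\varphi$, since $M$ is
$F$-stable. Therefore $A:=\bar\Gamma\langle\varphi\rangle$ is a finite
subgroup of $\GL(\Lambda)$. Both $F$ and conjugation by an element of $M$
preserve $K$, $B$ and $T$, so they permute the Bruhat cells of each
dimension. Thus $A$ normalizes $W$, and its action on $W$ by conjugation
preserves $\ell$.

\medskip

\noindent
\emph{Step 2: the count as an average.}
Fix $n\geq 1$ and set $\sigma:=F^n$. The group $\Gamma$ acts freely on
the right on $G/K$, and its orbits are the fibers of $G/K\to X$. A point
$y\in G/K$ lies over $X^\sigma$ exactly when $\sigma(y)=y\gamma$ for some
$\gamma\in\Gamma$, which is then unique. So
$$
|\Gamma|\,|X^\sigma|=\sum_{\gamma\in\Gamma}|Y_\gamma|,
\quad\text{where}\quad
Y_\gamma:=\{y\in G/K:\sigma(y)=y\gamma\}.
$$
Represent $\gamma$ by $h\in M$, and use Lang's theorem to find $g\in G$
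with $\sigma(g)=gh$. For $z\in K$, we have
$$
\sigma(gzg^{-1})=g\,\big(h\sigma(z)h^{-1}\big)\,g^{-1}.
$$
Hence $K_\gamma:=gKg^{-1}$ and its Borel pair $(gBg^{-1},gTg^{-1})$ are
$\sigma$-stable. If we identify the cocharacter lattice of $gTg^{-1}$
with $\Lambda$ by means of $g$, then $\sigma$ acts on it as
$q^n\bar\gamma\varphi^n$. By (\ref{eqn:ord}),
$$
|K_\gamma^\sigma|=f_K(\bar\gamma\varphi^n;q^n).
$$
The bijection $G/K_\gamma\to G/K$, $zK_\gamma\mapsto zgK$, maps
$(G/K_\gamma)^\sigma$ onto $Y_\gamma$, because
$\sigma(zgK)=(\sigma(z)gK)\gamma$ for $z\in G$. As $K_\gamma$ is
connected, we get $|Y_\gamma|=|G^\sigma|/|K_\gamma^\sigma|$. Thus
\begin{equation}\label{eqn:ave}
|X(\bF_{q^n})|=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}
\frac{|G(\bF_{q^n})|}{f_K(\bar\gamma\varphi^n;q^n)},
\end{equation}
and each term of the sum is an integer.

Choose an $F$-stable Borel pair in $G$, and write $q\psi$ for the action
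of $F$ on its cocharacter lattice. Let $N$ be a common multiple of the
orders of $\varphi$ and $\psi$, and fix $r$ with $0\leq r<N$. The monic
polynomial $D_r(t):=f_G(\psi^r;t)$ satisfies
$D_r(q^n)=|G(\bF_{q^n})|$ for all $n\equiv r \pmod N$. By Lemma
\ref{lem:div}, each quotient
$$
P_{r,\gamma}(t):=\frac{D_r(t)}{f_K(\bar\gamma\varphi^r;t)}
$$
is a monic polynomial in $\bZ[t]$. So (\ref{eqn:per}) holds with
\begin{equation}\label{eqn:mean}
P_r(t):=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}P_{r,\gamma}(t)\ \in\bQ[t].
\end{equation}

\medskip

\noindent
\emph{Step 3: division in the character ring.}
By an $A$-lattice we mean a free $\bZ$-module of finite rank with a
linear action of $A$. Let $\cR$ be the set of functions $A\to\bZ$ that
are differences of two characters of $A$-lattices. Direct sums and tensor
products show that $\cR$ is a ring containing the constants $\bZ$.

As a function of $a\in A$, each coefficient of $f_K(a;t)$ lies in $\cR$.
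Indeed, the coefficients of $\det(t-a)$ are, up to sign, the characters
of the exterior powers of $\Lambda$. The coefficient of $t^i$ in the sum
in (\ref{eqn:def}) is the permutation character of $A$ on
$\{w\in W:\ell(w)=i\}$. The leading coefficients are the constant
function $1$, by uniqueness of the longest element. So we may view $f_K$
as a monic element of $\cR[t]$, and divide $D_r\in\bZ[t]\subset\cR[t]$
by it:
$$
D_r=f_K\,Q+\rho,\qquad Q,\rho\in\cR[t],\quad \deg\rho<\deg f_K .
$$
Evaluating at $\bar\gamma\varphi^r$, we obtain a division with remainder
in $\bZ[t]$. By its uniqueness, $Q(\bar\gamma\varphi^r;t)=P_{r,\gamma}(t)$.
Hence each coefficient of $P_r$ has the form
\begin{equation}\label{eqn:chi}
\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\chi(\bar\gamma\varphi^r)
\quad\text{with}\quad\chi\in\cR .
\end{equation}

To see that (\ref{eqn:chi}) is an integer, we may assume that $\chi$ is
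the character of an $A$-lattice $L$. The operator
$|\Gamma|^{-1}\sum_\gamma\bar\gamma$ projects $L\otimes\bQ$ onto
$L^{\bar\Gamma}\otimes\bQ$, and $\varphi$ preserves the lattice
$L^{\bar\Gamma}$ since it normalizes $\bar\Gamma$. So (\ref{eqn:chi})
equals $\Tr(\varphi^r,L^{\bar\Gamma})$, which is an integer. This proves
Theorem \ref{thm:int}. \qed

\section{Proof of Theorem \ref{thm:pos}}
\label{sec:pos}

A polynomial belonging to any other choice of $N$ agrees at infinitely
many points with one of the polynomials (\ref{eqn:mean}), and hence
equals it. So it is enough to show that each $P_{r,\gamma}(t+1)$ has
non-negative coefficients.

Embed $G$ as a closed subgroup of some $\GL_m$ over $k$. For
$n\equiv r\pmod N$, Lagrange's theorem shows that $D_r(q^n)$ divides
$|\GL_m(\bF_{q^n})|$. By Lemma \ref{lem:div}, the polynomial $D_r$, and
with it $P_{r,\gamma}$, divides
$$
(t^m-1)(t^m-t)\cdots(t^m-t^{m-1}).
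$$
Thus all complex roots of $P_{r,\gamma}$ lie in the closed unit disc, and
those of $P_{r,\gamma}(t+1)$ have real part $\leq 0$. A monic real
polynomial with this property is a product of factors $t+c$ and
$t^2+bt+c$ with $b,c\geq 0$, so its coefficients are non-negative. \qed

\begin{remarks}\label{rem:end}
(i) Take $G=\SL_2$ and let $H$ be the normalizer of the diagonal torus.
Then $N=1$, $A=\{\pm1\}$, $D_0=t^3-t$ and $f_K=t-\varepsilon$, where
$\varepsilon$ is the sign character. Step 3 gives $Q=t^2+\varepsilon t$.
The two polynomials $P_{0,\gamma}$ are $t^2\pm t$, and $P_0=t^2$.

\medskip

\noindent
(ii) The period $N$ constructed above depends only on $G$ and $H^0$. If
both groups are split, then we may take $\varphi$ and $\psi$ trivial. In
that case $|X(\bF_{q^n})|$ is a single polynomial in $q^n$, whatever the
action of $F$ on $H/H^0$.

\medskip

\noindent
(iii) Let $G$ be any connected algebraic group acting faithfully and
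transitively on $X$, and let $G_{\mathrm{aff}}$ be its largest connected
linear subgroup. By Chevalley's structure theorem, $G_{\mathrm{aff}}$ is
normal and $G/G_{\mathrm{aff}}$ is an abelian variety. The stabilizer $H$
is linear \cite[Lemma, p.~154]{Ma63}, so Steps 1 and 2 still yield
(\ref{eqn:ave}), and every $K_\gamma$ lies in $G_{\mathrm{aff}}$. Since
$|G^\sigma|=|(G/G_{\mathrm{aff}})^\sigma|\,|G_{\mathrm{aff}}^\sigma|$, we
may run the rest of the proof with $G_{\mathrm{aff}}$ in place of $G$.
This gives
$$
|X(\bF_{q^n})|=|(G/G_{\mathrm{aff}})(\bF_{q^n})|\;P_r(q^n)
\quad\text{for } n\equiv r \pmod N,
$$
where the $P_r(t+1)$ have non-negative integer coefficients.
\end{remarks}

\section{Proof of Theorem \ref{thm:fact}}
\label{sec:fact}

Nothing in this section is used above. We adapt the Hilbert series
argument of \cite[\S 5]{BP10}, starting directly from (\ref{eqn:ave}).
Let $S=\bigoplus_j S_j$ be the algebra of polynomial functions on
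$\Lambda\otimes\bQ$, and write $h_V(u)$ for the Hilbert series of a
graded space $V$. We use three classical results.

\begin{itemize}
\item[(a)] For any connected linear group, $S$ is a graded free
$S^W$-module of finite rank (Chevalley). Moreover, in the situation of
(\ref{eqn:ord}),
$$
|K^\sigma|^{-1}=q^{-n\dim K}\sum_{j\geq0}\Tr(a,S_j^W)\,q^{-nj}.
$$
This is Steinberg's product formula, expanded as a series (see
\cite[11.16]{St68} or \cite[\S 2.9]{Ca85}). It passes from $K/R_u(K)$ to
$K$ in the same way as (\ref{eqn:ord}).
\item[(b)] The invariants of a finite group acting linearly on a
polynomial ring over $\bQ$ form a Cohen--Macaulay ring
\cite[\S 6.4]{BH93}.
\item[(c)] Over a polynomial ring generated in degree $1$, a finitely
generated, non-negatively graded Cohen--Macaulay module of dimension $s$
has Hilbert series $E(u)/(1-u)^s$, where $E\in\bZ[u]$ has non-negative
coefficients \cite[\S 4.1]{BH93}.
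\end{itemize}

Let $T_G\supset T$ be a maximal torus of $G$, with Weyl group $W_G$ and
corresponding polynomial algebra $S_G$. Put
$$
I:=S_G^{W_G},\qquad C:=S^{W\bar\Gamma},\qquad
s:=\dim T,\qquad e:=\dim T_G-s .
$$
The series $h_I$ does not depend on the choice of $T_G$, as maximal tori
are conjugate. For $n$ divisible by $N$, apply (a) to $G$ and to the
groups $K_\gamma$. The average of the $\Tr(\bar\gamma,S_j^W)$ is
$\dim C_j$, so (\ref{eqn:ave}) becomes
\begin{equation}\label{eqn:hil}
P_0(q^n)=q^{n\dim X}\,\frac{h_C(q^{-n})}{h_I(q^{-n})}.
\end{equation}

The surjective restriction map $S_G\to S$ sends $I$ into $C$. Indeed, an
element of $W\bar\Gamma$ is induced by some $x\in N_G(T)$. The maximal
tori $T_G$ and $xT_Gx^{-1}$ of $C_G(T)$ are conjugate in that group, so
$cx$ normalizes $T_G$ for some $c\in C_G(T)$. This gives an element of
$W_G$ acting on $T$ as $x$ does.

Consider $V:=S_G\otimes_I C$. By (a), it is free of finite rank over $C$.
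By (b), it is therefore Cohen--Macaulay of dimension $s$. It is also a
finite $S_G$-module, since $S$ and its submodule $C$ are finite over $I$.
Computing $h_V$ by (a) and by (c), we find
$$
\frac{h_C(u)}{(1-u)^{s+e}\,h_I(u)}=h_V(u)=\frac{E(u)}{(1-u)^s},
$$
where $E$ has non-negative integer coefficients. With (\ref{eqn:hil}),
this yields
$$
P_0(t)=(t-1)^e\cdot t^{\dim X-e}E(t^{-1}).
$$
The second factor has no pole at $0$, because $P_0$ has none. So it is a
polynomial with non-negative integer coefficients. \qed

\end{document}
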